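\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\Win}{\mathit{Win}}
\newcommand{\cpre}{\mathsf{CPre}}
\newcommand{\init}{\mathit{init}}
\newcommand{\capa}{\mathit{cap}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Solving Streett and Emerson-Lei Games\\ with a Safety Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Universal trees underlie the quasi-polynomial algorithms for parity games.
Hausmann, Jurdzi\'nski and Piterman recently showed that they also serve games in which winning requires memory: Streett and Emerson-Lei games with $n$ vertices can be solved, with memory-optimal strategies, using a universal tree for only $n$ leaves.

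We give a short, self-contained proof of this result, including its bounds on time, space and memory.
We unfold the Zielonka tree along the universal tree and read the outcome as a deterministic safety automaton.
One induction shows that the winner of the game can keep this automaton from failing.
The algorithm solves the resulting safety game by lifting ranks one step at a time.
\end{abstract}

\section{Introduction}

Two-player games on finite graphs are the standard model for reactive synthesis: a winning strategy for player~0 is a system that meets its specification in every environment.
Streett conditions express strong fairness, and Emerson-Lei (EL) conditions allow any Boolean combination of demands that events recur.
In both cases strategies may need memory, in an amount determined by the Zielonka tree of the condition~\cite{Zie98,DJW97}.

If this tree has $z$ leaves, a game with $n$ vertices reduces to a parity game with $nz$ vertices~\cite{CCFL24}.
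The quasi-polynomial algorithms for parity games~\cite{CJKLS17,JL17} then pay for $z$ twice, once in the size of the arena and once in the size of the universal tree~\cite{CDFJLP19}.
Hausmann, Jurdzi\'nski and Piterman~\cite{HJP26} removed the second payment.
They solve Streett games with $m$ edges and $k$ pairs in time $O(mk\log(k)\,k!\,|U(n,k)|)$, and EL games with $c$ colors in time $O(mc(\log c+\log n)\,z\,|U(n,c/2)|)$.
Here $z\le c!$, and $U(n,h)$ is the succinct universal tree of depth $h$ for $n$ leaves.
Their space bound allows $z$ nodes of this tree per vertex, and their strategies use optimal memory.

The proof in~\cite{HJP26} extracts signatures from the Zielonka-McNaughton algorithm and assembles them into rankings.
An EL ranking is indexed by the odd directions of a branch of the Zielonka tree, stores the even directions beside a leaf of the universal tree, and must be consistent across indices that share a prefix.
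The progress relation, the completeness proof, the lifting operator and its data structure all have to respect this arrangement.

We prove the same result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) in three steps that avoid it.
\begin{compactitem}
\item[--] \emph{A safety automaton.}
We repeat the children of each losing node of the Zielonka tree as the universal tree prescribes.
The leaves of the unfolded tree are the states of a deterministic automaton with a single rule: when a subtree does not work, restart in its left neighbor.
\item[--] \emph{Completeness by waiting.}
Each part of the winning region has a subtree reserved for it.
When player~1 moves the play to another part, player~0 simply waits there for the automaton to reach the right subtree.
This takes the place of signatures and of their consistency.
\item[--] \emph{Lifting and memory.}
A rank is a state of the automaton, and a lift increments one rank.
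Memory is minimized afterwards, by keeping the least rank in each of a few classes.
\end{compactitem}
Streett games need no separate treatment.
The symbolic decision algorithm of~\cite[Section~7]{HJP26} is a separate result, which we do not revisit.

\emph{Related work:}
The theorem is due to~\cite{HJP26}, as is the insight that subtrees should be allotted to parts of the original arena according to their sizes.
The partition into these parts goes back to McNaughton and Zielonka~\cite{McN93,Zie98}; our direct proof of it is close to an argument on sub-dominions in~\cite[Section~7]{HJP26}.
Small safety automata for parity games appear in~\cite{BC18,JL17,CDFJLP19}, and Anand et al.~\cite{AFGLO21} chain such automata for other positional objectives.
Neider et al.~\cite{NRZ14} reduce Muller games to safety games by tracking scores, and use extremal states as memory.

The closest construction to ours is the universal graph of Casares and Ohlmann~\cite{CO25} for Muller conditions.
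It also cycles through the children of winning nodes and repeats those of losing nodes, but it is infinite and nondeterministic.
The numbering of leaves that we use for memory is from Casares et al.~\cite{CCL22}, and lifting with counters is standard~\cite{Jur00,EWS05}.
Polynomial-time algorithms for parity games have recently been announced (see~\cite{Com26}).
On an arena with $nz$ vertices their bounds involve a high power of $z$, so they do not imply the theorem.

\emph{Structure:}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:automaton} defines the automaton and shows that player~0 can keep it from failing wherever she wins.
Section~\ref{sec:ranking} gives the strategies and the algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arenas, Games, and Winning Conditions}

An \emph{arena} has a set $V=V_0\uplus V_1$ of $n\ge2$ vertices and a set $E$ of $m$ edges, such that every vertex $v$ has a nonempty set $E(v)$ of successors.
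Player~$i$ moves at the vertices in $V_i$.
An \emph{EL game} adds a set $C$ of $c\ge1$ colors, a coloring $\gamma:V\to2^C$, and a Boolean combination $\alpha$ of atoms $GF\,a$ with $a\in C$.\footnote{As always with Zielonka trees, what matters is that the colors seen infinitely often determine the winner. An atom $GF\,\varphi$ with compound $\varphi$ can be handled by making $\varphi$ a color.}
For $I\subseteq V$ put $\gamma(I)=\bigcup_{v\in I}\gamma(v)$.
Player~0 wins a play if the set $I$ of vertices that it visits infinitely often satisfies $\gamma(I)\models\alpha$.
A \emph{Streett} condition with $k$ pairs is $\bigwedge_{j\le k}(GF\,r_j\to GF\,g_j)$.

The set $\cpre(X)$ consists of the vertices of $V_0$ with some successor in $X$ and the vertices of $V_1$ with all successors in $X$.
A \emph{subarena} is a set $D\subseteq V$ in which every vertex has a successor.
It is \emph{won} if player~0 wins from every vertex in the game restricted to $D$.
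Since finite prefixes do not affect the winner, the winning region $\Win_0$ of player~0 is a won subarena that player~1 cannot leave.
\emph{Solving} a game means computing $\Win_0$ and a strategy that wins from all of it.

A strategy has \emph{memory} $M$ if it keeps a value in $\{1,\ldots,M\}$, initialized from the first vertex, and its move and its next value depend only on the current vertex and value.
As in~\cite{DJW97}, and as for the EL strategies of~\cite{HJP26}, updates may inspect the vertex and not just its colors.
The optimal bound below is false otherwise~\cite{Cas22}.

\subsection{Universal Trees}

We use the tree of Jurdzi\'nski and Lazi\'c~\cite{JL17} in arithmetic notation.
Put $\lambda=\lfloor\log_2n\rfloor$ and $N=2^{\lambda+1}-1\ge n$.
For a positive integer $x$ with $\nu(x)$ trailing binary zeros, let $\capa(x)=2^{\nu(x)+1}-1$.
The nodes of $U(n,h)$ are the sequences $x_1\cdots x_j$ of positive integers with $j\le h$, $x_1\le N$ and $x_{i+1}\le\capa(x_i)$.
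Universality enters only through the following fact.

\begin{lemma}\label{lem:interval}
Among any $k\ge1$ consecutive positive integers there is an $x$ with $\capa(x)\ge k$.
\end{lemma}
\begin{proof}
Take a multiple of $2^{\lfloor\log_2k\rfloor}$.
\end{proof}

Write $x_1$ with $\lambda+1$ bits and $x_{i+1}$ with $\nu(x_i)+1$ bits, and delete from each its final block $10\cdots0$.
This identifies the leaves with the $h$-tuples of bit strings of total length at most $\lambda$.
Their number is therefore
\begin{equation}\label{eq:u}
u(n,h)=\sum_{i=0}^{\lambda}2^i\binom{i+h-1}{i}.
\end{equation}
The tree in~\cite{HJP26} is the same except that it omits fewer than half of the leaves, so bounds in terms of $u(n,h)$ hold for it as well.\footnote{In~\cite{HJP26} the symbol $u$ is introduced for the size of a smallest universal tree, but the algorithms there are run and analyzed on $U(n,h)$.}

\subsection{Zielonka Trees of Emerson-Lei Conditions}

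The nodes $t$ of the \emph{Zielonka tree} carry labels $\tau(t)\subseteq C$.
A node is \emph{winning} if $\tau(t)\models\alpha$ and \emph{losing} otherwise.
The root is labeled $C$, and the children of $t$ are labeled by the maximal subsets of $\tau(t)$ of the opposite status.
The tree has depth $d_\alpha\le c$ and $z_\alpha\le c!$ leaves~\cite{DJW97}.
Give each leaf the value $1$, each other winning node the sum of the values of its children, and each other losing node their maximum.
The value $m^+_\alpha$ of the root is the optimal memory bound: some game with condition $\alpha$ requires this much~\cite{DJW97}.

Put $V(t)=\{v\in V\mid\gamma(v)\subseteq\tau(t)\}$.
To avoid special cases, we attach to each leaf one new child $\ell$ with $V(\ell)=\emptyset$.
We call the resulting tree $Z$ and the set of its leaves $L$, so $|L|=z_\alpha$.
The inner nodes of $Z$ are the original ones.

\begin{lemma}\label{lem:zielonka}
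Let $t$ be an inner node and $\emptyset\ne I\subseteq V(t)$.
If $I\not\subseteq V(s)$ for every child $s$ of $t$, then $\gamma(I)\models\alpha$ if and only if $t$ is winning.
\end{lemma}
\begin{proof}
Otherwise $\gamma(I)$ extends to a maximal subset of $\tau(t)$ of the opposite status, and this subset labels a child.
\end{proof}

\begin{lemma}[\cite{CCL22}]\label{lem:number}
There is a numbering $\kappa:L\to\{1,\ldots,m^+_\alpha\}$ in which leaves below different children of a winning node have different numbers.
\end{lemma}
\begin{proof}
Start with the number $1$ at every leaf and work upwards.
At a winning node, shift the numbers below each child by the sum of the values of the earlier children.
At a losing node, change nothing.
\end{proof}

\section{Emerson-Lei Games and Safety Automata}\label{sec:automaton}

From now on, let $h\ge1$ bound the number of losing nodes on a branch of $Z$.

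\subsubsection*{Unfolding the Zielonka tree}

We define an ordered tree $T$.
Each node $p$ of $T$ is a \emph{copy} of a node $t$ of $Z$, from which it inherits its status and the set $V(p)=V(t)$.
It also has a \emph{capacity} $b(p)$.
The root of $T$ is a copy of the root of $Z$ with capacity $N$.
\begin{compactitem}
\item[--] If $t$ is winning, then $p$ has one child for each child $s$ of $t$.
It is a copy of $s$ with capacity $b(p)$.
\item[--] If $t$ is losing, then $p$ has a child $(x,s)$ for each $x\in\{1,\ldots,b(p)\}$ and each child $s$ of $t$.
It is a copy of $s$ with capacity $\capa(x)$.
These children are ordered lexicographically.
\end{compactitem}
The leaves of $T$ are called \emph{states}.
They form a set $Q$, ordered from left to right, and $Q_\ell$ is the set of copies of $\ell\in L$.
A state in $Q_\ell$ is determined by the numbers $x$ along its branch.
These form a node of $U(n,h)$ whose depth depends only on $\ell$.
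Hence $|Q|\le z_\alpha\,u(n,h)$.

\subsubsection*{The automaton}

Let $\init(p)$ be the rightmost state below $p$, and let $y^-$ be the sibling immediately to the left of $y$.
If $y$ is the first child of a winning node, then $y^-$ is the last child.
If $y$ is the first child of a losing node, then $y^-$ does not exist, and we read $\init(y^-)$ as $\bot$, which stands for failure.

Each node $p$ defines an automaton $\A_p$ that reads vertices from $V(p)$.
Its states are those below $p$, and it starts in $\init(p)$.
In state $q$, the child $y$ of $p$ on the branch of $q$ is \emph{active}.
On reading $v$, the node $p$ \emph{drops} $y$ if $v\notin V(y)$, or if $p$ is losing and $\delta_y(q,v)=\bot$.
The transition function is
\[
\delta_p(q,v)=
\begin{cases}
\init(y^-)&\text{if $p$ drops $y$,}\\
\delta_y(q,v)&\text{otherwise.}
\end{cases}
\]
The recursion ends because leaves are always dropped.
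For the root we write $\A$ and $\delta$.
The \emph{pivot} of a transition $\delta(q,v)\ne\bot$ is the highest node $p$ that drops its active child $y$.
It satisfies $v\in V(p)$ and $\delta(q,v)=\init(y^-)$.

\begin{example}
For $GF\,a\wedge GF\,b$, the root of $T$ has two losing children with $N$ states each.
The automaton waits for $a$ and for $b$ in turn, and fails after $N$ consecutive vertices without the awaited color.
For the negated condition, the root has $2N$ winning children with one state each.
The automaton bets in turn that $a$ or $b$ will not occur again, and fails after losing $2N$ bets.
\end{example}

\subsubsection*{Partition of winning regions}

We write $D_{<i}$ for $D_0\cup\cdots\cup D_{i-1}$.

\begin{lemma}\label{lem:partition}
Let $D$ be a won subarena and $t$ a losing node of $Z$.
Then $D$ can be partitioned into $D_0=D\setminus V(t)$ and nonempty sets $D_1,\ldots,D_k$ so that, in the game restricted to $D$, each $D_i$ with $i\ge1$ has one of two types:
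\begin{compactitem}
\item[(a)] from $D_i$, player~0 can force the next vertex to lie in $D_{<i}$;
\item[(b)] $D_i$ is a won subarena, $D_i\subseteq V(s_i)$ for a child $s_i$ of $t$, and player~1 can leave $D_i$ only by moving to $D_{<i}$.
\end{compactitem}
\end{lemma}
\begin{proof}
Suppose that $D_0,\ldots,D_{i-1}$ are chosen and $B=D\setminus D_{<i}$ is nonempty.
If some vertices of $B$ satisfy (a), let them form $D_i$.
Otherwise $B$ is a subarena that player~0 cannot leave within $D$, so $B$ is won.
Fix a vertex of $B$ and a strategy that wins from it in $B$, and consider only plays in $B$ that start there and follow this strategy.

For a finite play $\pi$, let $R(\pi)$ be the set of last vertices of $\pi$ and of its finite extensions.
Choose $\pi$ so that $R=R(\pi)$ is minimal.
Then $R(\pi')=R$ for all extensions $\pi'$ of $\pi$, so $\pi$ extends to a play that visits exactly the vertices of $R$ infinitely often.
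Thus $\gamma(R)\models\alpha$, and Lemma~\ref{lem:zielonka} gives a child $s_i$ with $R\subseteq V(s_i)$.
Every vertex of $R$ is reached at or after the end of $\pi$, and from there the strategy wins and keeps the play in $R$ against all moves of player~1 in $B$.
So $D_i=R$ has type (b).
\end{proof}

\subsubsection*{Avoiding failure}

The next lemma is the reason why a universal tree for $n$ leaves suffices.

\begin{lemma}\label{lem:safe}
Let $p$ be a node of $T$ and $D$ a won subarena with $|D|\le b(p)$.
In the game restricted to $D$, player~0 can ensure from every vertex that $\A_p$ does not fail on any prefix of the play that lies in $V(p)$.
\end{lemma}
\begin{proof}
We use induction on the height of $p$.
For a leaf, $V(p)$ is empty and there is nothing to prove.

Let $p$ be winning.
Whenever a child $y$ is started, player~0 starts her strategy for $y$ and $D$ at the next vertex to be read.
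Until it is dropped, $\A_y$ reads only vertices of $V(y)$.
So it does not fail, and neither does $\A_p$.

Let $p$ be a copy of a losing node $t$, and partition $D$ by Lemma~\ref{lem:partition}, omitting $D_0$ if it is empty.
Cut $\{1,\ldots,|D|\}$ into consecutive intervals of lengths $|D_0|,\ldots,|D_k|$.
By Lemma~\ref{lem:interval}, the interval of $D_i$ contains an $x_i$ with $\capa(x_i)\ge|D_i|$.
Reserve for $D_i$ the child $y_i=(x_i,s_i)$ of $p$, where $s_i$ is arbitrary unless $D_i$ has type (b).
Then $y_0<y_1<\cdots<y_k$.

Until the play reaches $D_0$, player~0 plays as follows.
From a set $D_i$ of type (a), she moves to $D_{<i}$.
In a set $D_i$ of type (b), she moves arbitrarily inside $D_i$ while $y_i$ is not active.
Once $y_i$ is active, she follows the strategy that induction provides for $y_i$ and $D_i$.
The index of the set containing the current vertex thus never increases.

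We show that $\A_p$ does not fail and maintains this invariant:
\begin{center}
if the vertex about to be read lies in $D_i$, the active child $y$ satisfies $y\ge y_i$.
\end{center}
Initially $y$ is the last child, so the invariant holds.
Now let a vertex of $D_i$ with $i\ge1$ be read, and let the next vertex lie in $D_j$, where $j\le i$.
If $y>y_j$, then $y^-$ exists and $y^-\ge y_j$, so we are done whether or not $y$ is dropped.
Otherwise $y=y_i$ and $j=i$, so $D_i$ has type (b).
When $y_i$ became active, the index was at most $i$ by the invariant, so the play has been in $D_i$ ever since.
Hence $\A_{y_i}$ and the strategy for $y_i$ and $D_i$ were started together.
As $D_i\subseteq V(y_i)$, the automaton $\A_{y_i}$ does not fail, and $y_i$ is not dropped.
\end{proof}

\section{Solving Emerson-Lei Games with Rankings}\label{sec:ranking}

A ranking records, for each vertex and each leaf of $Z$, one state from which player~0 claims that she can avoid failure.

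\begin{definition}
A \emph{ranking} $r$ assigns to each pair $(v,\ell)\in V\times L$ a rank in $Q_\ell\cup\{\infty\}$, where $\infty$ exceeds all states.
For $q\in Q_\ell$ put $W_r(q)=\{w\mid r(w,\ell)\le q\}$, and put $W_r(\bot)=\emptyset$.
The pair $(v,\ell)$ is \emph{stable} if
\[
r(v,\ell)=\infty\qquad\text{or}\qquad v\in\cpre\bigl(W_r(\delta(r(v,\ell),v))\bigr).
\]
The ranking is \emph{good} if all pairs are stable.
Its \emph{support} is the set of vertices that have some finite rank.
\end{definition}

\begin{lemma}\label{lem:sound}
A good ranking yields a strategy with memory $m^+_\alpha$ that wins from every vertex of its support.
\end{lemma}
\begin{proof}
Give the states in $Q_\ell$ the number $\kappa(\ell)$, and let $\bar r(v,i)$ be the least rank $r(v,\ell)$ with $\kappa(\ell)=i$.
Player~0 starts at $v$ with a value $i$ such that $\bar r(v,i)$ is finite.
At $v$ with value $i$, she computes $q=\delta(\bar r(v,i),v)$, updates her value to $\kappa(q)$ and, if $v\in V_0$, moves into $W_r(q)$.
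By stability, $q\ne\bot$ and the next vertex $w$ lies in $W_r(q)$, whoever moves.
Hence $\bar r(w,\kappa(q))\le q$, and she can continue.

A play thus produces an infinite sequence of states.
Each step is either a transition of $\A$ or a \emph{jump} to a smaller state with the same number.
Define the pivot of a jump as the lowest common ancestor of its two states.
By Lemma~\ref{lem:number} it is losing.
So every step stays below its pivot, and every step with a losing pivot moves to a child further left.

Let $p$ have least depth among the nodes that are pivots infinitely often.
From some point on no pivot has smaller depth, so the states remain below $p$ and every pivot is $p$ or a descendant of $p$.
From then on all vertices read lie in $V(p)$, and only steps with pivot $p$ change the active child of $p$.
This child cannot move left forever, so $p$ is winning.
The steps with pivot $p$ are therefore transitions, and they cycle through the children of $p$.
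Each child $y$ is dropped infinitely often, always on a vertex outside $V(y)$.
By Lemma~\ref{lem:zielonka}, applied to the set of vertices visited infinitely often, player~0 wins.
\end{proof}

\begin{lemma}\label{lem:complete}
There is a good ranking $r^*$ whose support contains $\Win_0$.
\end{lemma}
\begin{proof}
Call $(v,q)$ \emph{safe} if player~0 can ensure from $v$ that $\A$, started in $q$, never fails.
Let $r^*(v,\ell)$ be the least $q\in Q_\ell$ such that $(v,q)$ is safe, or $\infty$ if there is none.
If $(v,q)$ is safe, then $q'=\delta(q,v)\ne\bot$, and player~0 can force a move to some $w$ with $(w,q')$ safe.
Such a $w$ lies in $W_{r^*}(q')$, so $r^*$ is good.
Its support contains $\Win_0$ by Lemma~\ref{lem:safe}, applied to the root and $D=\Win_0$.
\end{proof}

\subsubsection*{Rank-lifting algorithm for EL games}

We measure time on a RAM whose words hold an address, with the usual arithmetic and bit operations, including $\nu$.
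As in~\cite{HJP26}, the Zielonka tree is regarded as given.
We take it with its leaves sorted by $\kappa$ and with the colors removed along each edge listed; this depends only on $\alpha$.
Space is measured in bits and excludes the input, the output and $O(c)$ scratch words.

\begin{theorem}\label{thm:main}
An EL game with $n$ vertices, $m$ edges and $c$ colors, whose Zielonka tree has at most $h\ge1$ losing nodes on each branch, can be solved in time $O(mc\,z_\alpha\,u(n,h))$ and space
$O(nz_\alpha\min\{\log n\log(h+1),\,\log n+h\})$.
The computed strategy has memory $m^+_\alpha$.
\end{theorem}

The algorithm is the following, and the next two lemmas prove the theorem.
\begin{quote}
Start with $r(v,\ell)=\min Q_\ell$ for all pairs.
While some pair $(v,\ell)$ is unstable, \emph{lift} it: replace $r(v,\ell)$ by the next element of $Q_\ell\cup\{\infty\}$.
Output the support of $r$ and the strategy of Lemma~\ref{lem:sound}.
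\end{quote}

\begin{lemma}\label{lem:correct}
The algorithm ends with a good ranking whose support is $\Win_0$.
\end{lemma}
\begin{proof}
Ranks only increase, so the loop ends, and then $r$ is good.
We claim that $r\le r^*$ pointwise throughout.
While this holds, $W_r(q)\supseteq W_{r^*}(q)$ for all $q$.
So a pair with $r(v,\ell)=r^*(v,\ell)$ is stable and is not lifted, which proves the claim.
The support thus contains $\Win_0$, and equality follows from Lemma~\ref{lem:sound}.
\end{proof}

\begin{lemma}\label{lem:cost}
The algorithm can be implemented within the bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
We may assume $h\le c$.
The tree $T$ is not stored; we handle a node as the list of the $O(c)$ choices along its branch.
The tests $v\in V(y)$ along one branch inspect each color at most once.
So evaluating $\delta$, comparing two states and finding the next rank take time $O(c)$.

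\emph{Space.}
Given $\ell$, a finite rank is a tuple of at most $h$ bit strings of total length at most $\lambda$.
We store their concatenation, and their lengths in unary, in $O(\lambda+h)$ bits.
If $h>\lambda$ and it is shorter, we instead tag each bit with the index of its string, in $O(\lambda\log(h+1))$ bits.
Packing and unpacking take time $O(h)$.
For each pair of finite rank we also store the counter $|E(v)\cap W_r(\delta(r(v,\ell),v))|$, which tells whether the pair is stable.
The unstable pairs are kept in a bit vector, with a stack of its nonzero words, so that we can insert or extract one in constant time.
This meets the space bound.

\emph{Time.}
Lifting $(w,\ell)$ from rank $q$ removes $w$ from $W_r(q)$ and changes no other set $W_r(\cdot)$.
For each predecessor $v$ of $w$, we list the states $q'$ with $\delta(q',v)=q$.
If $q'$ is the rank of a pair $(v,\ell')\ne(w,\ell)$, we decrement the counter of that pair.
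We then recompute the counter of $(w,\ell)$ by scanning $E(w)$.
Each $(w,q)$ occurs at most once, so the scans cost $O(mc|Q|)$ in total, which also covers initialization and output.
Since $\A$ is deterministic, each state $q'$ is listed at most once per edge $(v,w)$.
It remains to list, for fixed $v$, the preimages of all states $q$ in total time $O(c|Q|)$.

To do so we read the definition of $\delta$ backwards.
For a node $y$ whose parent $p$ has $v\in V(p)$, let $F(y)$ be the set of states below $y$ in which $p$ drops $y$ on reading $v$.
The preimage of $q$ is the union of the sets $F(y)$ with $\init(y^-)=q$, and a walk along the branch of $q$ finds these nodes $y$.
\begin{compactitem}
\item[--] If $v\notin V(y)$, then $F(y)$ consists of all states below $y$.
\item[--] If $v\in V(y)$ and $p$ is winning, then $F(y)$ is empty.
\item[--] Otherwise $F(y)$ is the union of the sets $F(y')$, where $y'$ is the first child of a child $s$ of $y$ with $v\in V(s)$.
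\end{compactitem}
In the last case $(y')^-$ does not exist, so over all $q$ each set $F(y)$ is evaluated at most once.
The subtrees traversed in the first case are disjoint.
The evaluations thus visit each node of $T$ a bounded number of times, at a total cost of $O(c)$ per branch.
The running time is therefore $O(mc|Q|)$, and $|Q|\le z_\alpha u(n,h)$.
\end{proof}

\begin{corollary}\label{cor:main}
The following hold, with strategies of memory $m^+_\alpha$.
\begin{compactenum}
\item Streett games with $k$ pairs can be solved in time $O(mk\,k!\,u(n,k))$ and space $O(nk!\log n\log(k+1))$.
\item EL games can be solved in time $O(m(c+\log n)\,c!\,u(n,\lceil c/2\rceil))$ and space $O(nc!\min\{\log n\log(c+1),\,\log n+c\})$.
\item If $C\models\alpha$, as is assumed in~\cite{HJP26}, and $d_\alpha\ge1$, then Theorem~\ref{thm:main} applies with $h=\lceil d_\alpha/2\rceil$.
In particular, the time is $O(mc\,c!\,u(n,\lceil c/2\rceil))$.
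\end{compactenum}
\end{corollary}
\begin{proof}
For a Streett condition, a winning node labeled by $j$ pairs has $j$ children, each omitting one color $g_i$.
Each of these has a single child, which also omits $r_i$.
So $z_\alpha=k!$, $h=k$ and $c=2k$.
In general, winning and losing nodes alternate along a branch.
This gives the third item, and shows that $h=\lceil c/2\rceil+1$ is always admissible.
The second item follows because $u(n,j+1)\le(1+\lambda/j)\,u(n,j)$ by~\eqref{eq:u}.
\end{proof}

\begin{remark}
The automaton $\A$ inspects only colors and depends only on $\alpha$ and $n$.
By Lemmas~\ref{lem:safe} and~\ref{lem:sound} and the construction of $r^*$, its product with any arena on $n$ vertices is a safety game with the same winner.
Running the usual linear-time algorithm on this product computes $r^*$, and so already gives the time and memory bounds of Theorem~\ref{thm:main}.
Lemmas~\ref{lem:correct} and~\ref{lem:cost} are needed only for the space bound.
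\end{remark}

\section{Conclusion}

We have derived the bounds of Hausmann, Jurdzi\'nski and Piterman for solving Streett and Emerson-Lei games from one deterministic safety automaton.
The two trees play separate roles in the proof.
The universal tree ensures, through Lemma~\ref{lem:interval}, that each part of a winning region has a large enough subtree.
The Zielonka tree ensures that plays without failure are won, even if player~0 jumps to smaller states with the same number, and these jumps give optimal memory.
We leave open whether the symbolic algorithm of~\cite{HJP26} has an equally short explanation in terms of this automaton.

\end{document}
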